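\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=1ex,itemsep=0ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\PSI}{\textsc{PSI}}

\title{The Hardness of Paths and Cycles in Forbidden-Transition Graphs:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{forbidden-transition graph} specifies which pairs of adjacent edges may be traversed in succession, and a path or cycle that obeys this specification is \emph{compatible}.
Bellitto, Li, Okrasa, Pilipczuk, and Sorge proved that detecting compatible $s$-$t$ paths and compatible cycles is W[1]-hard with respect to the vertex-deletion distance $k$ to a linear forest, and that an $f(k)\cdot n^{o(k/\log k)}$-time algorithm contradicts the Exponential Time Hypothesis.

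We give a shorter proof of this theorem.
Our reduction has no edge-verification gadgets, and its transitions are given by an orientation and two rules.
A single claim describes all of its compatible cycles and yields every part of the theorem.
These cycles are all Hamiltonian, so the same lower bounds follow for compatible Hamiltonian cycles.
For that problem the original proof needs a further gadget and reaches only the distance to treewidth two.
\end{abstract}

\section{Introduction}

In many networks, the ways in which a route may leave a junction depend on how it arrived there.
Forbidden-transition graphs, which go back to Kotzig~\cite{Kotzig}, model this dependence.
Two edges of an undirected graph $G$ that share a vertex form a \emph{transition} at that vertex.
A \emph{forbidden-transition graph} $(G,T)$ comes with a set $T$ of transitions, called \emph{permitted}.
A path or cycle is \emph{compatible} if every two consecutive edges on it form a permitted transition.

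Szeider~\cite{Szeider} showed that detecting a compatible $s$-$t$ path is NP-complete.
The parameterized complexity of the problem was investigated by Bellitto, Li, Okrasa, Pilipczuk, and Sorge~\cite{BLOPS}.
It is fixed-parameter tractable with respect to the treedepth and to the treecut-width.
Their main theorem~\cite[Theorem~4.1]{BLOPS} states that it is W[1]-hard with respect to the number of vertices whose removal leaves a disjoint union of paths.
The theorem also covers cycles and length constraints, and it includes a running-time lower bound under the Exponential Time Hypothesis (ETH).

Their proof, the simplest we are aware of, reduces from \textsc{Partitioned Subgraph Isomorphism}.
It combines vertex-selection and edge-verification gadgets, with seven kinds of transitions, and follows an $s$-$t$ path through them.
A second argument excludes unwanted cycles.
To reach Hamiltonian cycles, a ladder is added that collects the unvisited vertices; the modulator then leaves a graph of treewidth two instead of a linear forest~\cite[Theorem~4.3]{BLOPS}.

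We retain one device from that proof.
A route selects a vertex by skipping a segment of a long path, and it can do so only once per color because all the skips of one color pass through a common vertex.
This device appears earlier in the work of Casteigts, Himmel, Molter, and Zschoche~\cite{CHMZ} on restless temporal paths.
As in our construction, their segments have length bounded in the parameter; they test edges with validation gadgets that use time stamps.
The general scheme, in which one part of a route must leave free the vertices that another part needs, is at least as old as the reduction of Fortune, Hopcroft, and Wyllie~\cite{FHW}.
We also use the folklore fact that transitions can simulate directions.

\paragraph{Our results.}
In Section~\ref{sec:lb} we prove the main theorem of~\cite{BLOPS} in full (Theorem~\ref{thm:main}).
We start from the same problem and use no outside result other than its hardness.
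Three changes shorten the argument.

First, we do not represent the edges of the host graph by vertices or gadgets.
We write the pattern graph as a word of colors, and the route visits one vertex for each letter.
Both the selection of vertices and the test for adjacency become instances of one rule: the route may not pass through a hub between two vertices that conflict.
Second, we orient the graph and treat cycles first.
Every compatible cycle then goes exactly once around the construction, so no unwanted cycles have to be excluded by hand, and the result for paths follows by deleting an edge.
Third, a skipped segment has exactly one vertex for each occurrence of its color in the word, so no vertex remains unvisited.
The ladder is therefore unnecessary, and the hardness of compatible Hamiltonian cycles extends to the distance to a linear forest (Theorem~\ref{thm:ham}).

\section{Preliminaries}

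We write $[n]=\{1,\dots,n\}$.
Graphs are simple, paths and cycles do not repeat vertices, and their \emph{length} is their number of edges.
A compatible cycle uses a permitted transition at each of its vertices.
An arc from $u$ to $v$ is written $u\to v$.
The ETH~\cite{IP} is the statement that, for some $\varepsilon>0$, \textsc{3-SAT} with $n$ variables has no $\Oh(2^{\varepsilon n})$-time algorithm.

An instance of \textsc{Partitioned Subgraph Isomorphism} (\PSI) consists of a host graph $G$ with $n$ vertices, a pattern graph $H$ with $m$ edges, and a map $\col\colon V(G)\to V(H)$.
We refer to the vertices of $H$ as \emph{colors}.
A \emph{choice} is a map $\phi\colon V(H)\to V(G)$ with $\col(\phi(i))=i$ for every color $i$.
A choice is a \emph{solution} if $\phi(i)\phi(j)\in E(G)$ for every $ij\in E(H)$, and the question is whether a solution exists.
We may assume that every color is used, that $H$ has no isolated vertices (delete them together with their color classes), and that $m\geq 1$.

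\begin{theorem}[{\cite{FHRV} and \cite[Corollary~6.3]{Marx}}]\label{thm:psi}
\PSI\ is W[1]-hard with respect to $m$.
If it can be solved in time $f(m)\cdot n^{o(m/\log m)}$ for some function $f$, then the ETH fails.
\end{theorem}

\section{Modulator to linear forest}\label{sec:lb}

A \emph{linear forest} is a graph all of whose components are paths.
The \emph{distance} of a graph to a linear forest is the least number of vertices whose deletion leaves a linear forest.

\begin{theorem}[Bellitto et al.~\cite{BLOPS}]\label{thm:main}
Consider the problems of deciding, given an $n$-vertex forbidden-transition graph, two vertices $s$ and $t$, and a positive integer $\ell$, whether there is
\begin{enumerate}[(i)]
\item a compatible $s$-$t$ path,
\item a compatible $s$-$t$ path of length at least $\ell$ (respectively, at most $\ell$),
\item a compatible cycle,
\item a compatible cycle of length at least $\ell$ (respectively, at most $\ell$).
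\end{enumerate}
Each of them is W[1]-hard with respect to the distance $k$ to a linear forest.
If any of them can be solved in time $f(k)\cdot n^{o(k/\log k)}$ for some function $f$, then the ETH fails.
\end{theorem}

\begin{proof}
Let $(G,H,\col)$ be an instance of \PSI\ with $V(G)=[n]$.
Two distinct vertices of $G$ \emph{conflict} if they have the same color, or if they are nonadjacent in $G$ while their colors are adjacent in $H$.
Write down the two ends of each edge of $H$, one edge after another, to obtain a word $c_1c_2\cdots c_r$ with $r=2m$.
Every color occurs in this word, and the ends of every edge occur next to each other.
Hence, for every choice~$\phi$,
\begin{equation}\label{eq:word}
\phi\text{ is a solution}\iff\text{there is no $p\in[r-1]$ such that $\phi(c_p)$ and $\phi(c_{p+1})$ conflict.}
\end{equation}

The cycles we aim for have two parts.
The first runs along a path that has a block for each vertex of $G$, and it skips one block of each color.
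The second reads the word, visiting at step $p$ a block of color $c_p$.
That block has to be the skipped one, since the others are used up.

\begin{construction}\label{cons}
We define a digraph $D$ with \emph{solid} and \emph{dashed} arcs; see Figure~\ref{fig}.
For $v\in[n]$, the \emph{block} $B_v$ is a directed path from a vertex $a_v$ to a vertex $b_v$.
Its inner vertices, called \emph{cells}, are the vertices $x_{v,p}$ for all $p\in[r]$ with $c_p=\col(v)$, in any order.
Take further vertices $z_0,\dots,z_r$ and a vertex $y_i$ for every color $i$.
The arcs of $D$ are
\begin{align*}
\text{solid:}\quad & \text{the path } P\colon\ z_r\to B_1\to B_2\to\dots\to B_n\to z_0,\\
 & a_v\to y_{\col(v)}\to b_v \quad\text{for every } v\in[n];\\
\text{dashed:}\quad & z_{p-1}\to x_{v,p}\to z_p \quad\text{for every cell } x_{v,p}.
\end{align*}
The vertices outside $P$, namely the $y_i$ and $z_1,\dots,z_{r-1}$, are the \emph{hubs}.
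No two arcs have the same pair of ends, so forgetting the directions gives a simple graph $G^\star$.
Let $T$ consist of the transitions formed by two arcs $q\to w\to q'$, except those for which
\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em]
\item $w$ is a cell, one of the two arcs is solid, and the other is dashed; or
\item $w$ is a hub, $q\in B_u$, $q'\in B_v$, and $u$ conflicts with $v$.
\end{enumerate}
\end{construction}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,scale=0.95,v/.style={circle,fill,inner sep=1.5pt}]
\node[v,label=below:{$z_r$}] (t) at (0,0) {};
\node[v,label=above:{$a_u$}] (au) at (1.5,0) {};
\node[v] (u1) at (2.5,0) {};
\node[v,label=below:{$x_{u,p}$}] (u2) at (3.5,0) {};
\node[v] (u3) at (4.5,0) {};
\node[v,label=above:{$b_u$}] (bu) at (5.5,0) {};
\node[v,label=above:{$a_v$}] (av) at (7,0) {};
\node[v] (v1) at (8,0) {};
\node[v,label=below:{$x_{v,p+1}$}] (v2) at (9,0) {};
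\node[v] (v3) at (10,0) {};
\node[v,label=above:{$b_v$}] (bv) at (11,0) {};
\node[v,label=below:{$z_0$}] (z) at (12.5,0) {};
\node[v,label=below:{$y_{c_p}$}] (yi) at (3.5,-1.3) {};
\node[v,label=below:{$y_{c_{p+1}}$}] (yj) at (9,-1.3) {};
\node[v,label=above:{$z_{p-1}$}] (za) at (1.5,1.7) {};
\node[v,label=above:{$z_p$}] (zb) at (6.25,1.7) {};
\node[v,label=above:{$z_{p+1}$}] (zc) at (11,1.7) {};
\foreach \x/\y in {au/u1,u1/u2,u2/u3,u3/bu,av/v1,v1/v2,v2/v3,v3/bv,au/yi,yi/bu,av/yj,yj/bv}
  \draw[->,thick] (\x) -- (\y);
\foreach \x/\y in {t/au,bu/av,bv/z}
  \draw[->,thick] (\x) -- node[fill=white,inner sep=1pt] {$\cdots$} (\y);
\foreach \x/\y in {za/u2,u2/zb,zb/v2,v2/zc}
  \draw[->,thick,dashed] (\x) -- (\y);
\end{tikzpicture}
\caption{Two blocks $B_u$ and $B_v$ on the path $P$, where $\col(u)=c_p$ and $\col(v)=c_{p+1}$.
Dashed arcs are drawn for only one cell of each block.
The transition shown at $z_p$ is permitted unless $u$ and $v$ conflict.}
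\label{fig}
\end{figure}

The construction takes polynomial time, and $G^\star$ has $N=\Oh(mn)$ vertices.
Deleting all the $y_i$ and all the $z_p$ leaves the single path $B_1\cdots B_n$.
Thus $G^\star$ has distance at most $|V(H)|+r+1\leq 4m+1$ to a linear forest.

\paragraph{Correctness.}
For a choice $\phi$, define a closed walk $C_\phi$ as follows.
It runs along $P$ from $z_r$ to $z_0$, except that for every color $i$ the cells of $B_{\phi(i)}$ are replaced by $y_i$.
It then returns along the dashed path
\[
z_0\to x_{\phi(c_1),1}\to z_1\to x_{\phi(c_2),2}\to\dots\to x_{\phi(c_r),r}\to z_r .
\]
The cells on the dashed part are exactly those that the solid part leaves out.
So $C_\phi$ is a Hamiltonian cycle of $G^\star$.

\begin{claim}\label{claim}
The compatible cycles of $(G^\star,T)$ are exactly the cycles $C_\phi$ for which $\phi$ is a solution.
\end{claim}

\begin{proof}
For any choice $\phi$, the cycle $C_\phi$ is directed, rule (R1) excludes none of its transitions, and (R2) excludes none at the vertices $y_i$.
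Its transition at a hub $z_p$ is excluded precisely when $\phi(c_p)$ and $\phi(c_{p+1})$ conflict.
By~\eqref{eq:word}, $C_\phi$ is compatible if and only if $\phi$ is a solution.

It remains to show that every compatible cycle $C$ equals $C_\phi$ for some choice $\phi$.
Each permitted transition pairs an entering arc with a leaving arc, so $C$ is a directed cycle of $D$.
By (R2), a visit to $y_i$ has the form $a_v\to y_i\to b_v$ for a single $v$.
Therefore $C$ moves forward along $P$ as long as it uses solid arcs, and forward along $z_0,\dots,z_r$ as long as it uses dashed arcs.
Being closed, it uses arcs of both kinds.
The two kinds meet only at $z_0$, at $z_r$, and at the cells, where (R1) prevents a change.
Hence $C$ consists of a solid path from $z_r$ to $z_0$ and a dashed path
\[
z_0\to x_{v_1,1}\to z_1\to\dots\to x_{v_r,r}\to z_r,\qquad\text{where }\col(v_p)=c_p .
\]
For some $S\subseteq[n]$, the solid path arises from $P$ by replacing the cells of $B_v$ by $y_{\col(v)}$ for each $v\in S$.
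As $C$ repeats no vertex $y_i$, the set $S$ has at most one vertex of each color.
As $C$ repeats no cell, every $v_p$ belongs to $S$.
Every color occurs in the word, so $S$ has exactly one vertex $\phi(i)$ of each color $i$, and $v_p=\phi(c_p)$ for all $p$.
That is, $C=C_\phi$.
\end{proof}

Thus $(G^\star,T)$ has a compatible cycle if and only if the \PSI\ instance has a solution, and every compatible cycle has length $N$.
This is a reduction to (iii) and, with $\ell=N$, to both versions of (iv).

\paragraph{Paths.}
Put $s=a_1$ and $t=z_r$.
The arc $t\to s$ is the only arc leaving $t$ and the only arc entering $s$, and neither vertex is a cell or a hub.
So every transition containing the edge $ts$ is permitted.
Moreover, $ts$ lies on every $C_\phi$.
By Claim~\ref{claim}, the compatible $s$-$t$ paths of $G^\star-ts$ are therefore exactly the paths $C_\phi-ts$ for which $\phi$ is a solution.
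This is a reduction to (i) and, with $\ell=N-1$, to both versions of (ii).

\medskip
In all cases the resulting instance has $N=\Oh(mn)$ vertices and parameter $k\leq 4m+1$.
The reductions are thus parameterized reductions, and an algorithm with running time $f(k)\cdot N^{o(k/\log k)}$ would solve \PSI\ in time $f'(m)\cdot n^{o(m/\log m)}$ for some function $f'$.
Both assertions now follow from Theorem~\ref{thm:psi}.
\end{proof}

The same construction handles Hamiltonian cycles without any change.
Since a linear forest has treewidth at most one, the next statement strengthens~\cite[Theorem~4.3]{BLOPS}, where the parameter is the distance to treewidth two.

\begin{theorem}\label{thm:ham}
Deciding whether an $n$-vertex forbidden-transition graph has a compatible Hamiltonian cycle is W[1]-hard with respect to the distance $k$ to a linear forest.
If it can be done in time $f(k)\cdot n^{o(k/\log k)}$ for some function $f$, then the ETH fails.
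\end{theorem}

\begin{proof}
By Claim~\ref{claim}, every compatible cycle of $(G^\star,T)$ is Hamiltonian, so the reduction for Theorem~\ref{thm:main}(iii) applies.
\end{proof}

\section{Conclusions}

The ETH enters our argument only through Theorem~\ref{thm:psi}.
The reduction itself is unconditional, takes polynomial time, and has a parameter linear in $m$, so it transfers lower bounds for \PSI\ under other assumptions as well.
We end with a question that it does not answer.
If the pattern is a clique on $h$ vertices, then a word in which every two colors appear next to each other has length $\Omega(h^2)$, and our modulator grows accordingly.
Is there a parameterized reduction from detecting a clique of size $h$ to detecting a compatible $s$-$t$ path in a graph at distance $\Oh(h)$ from a linear forest?

\end{document}
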